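\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\begin{document}

\title[Dehn Quandles as Quandles of Knotted Surfaces]{Dehn Quandles of All Genera as Quandles of Knotted Surfaces of Genus at Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niebrzydowski and Przytycki identified the Dehn quandle of the torus with the fundamental quandle of the trefoil. We prove that for every $g\geq 2$ the Dehn quandle of nonseparating curves on the closed surface of genus $g$ is the fundamental quandle of a knotted surface in $S^4$ of genus at most three. No classical link, knotted sphere or knotted torus has this quandle, so the bound is within one of the best possible. For $g=2$ the least genus is exactly two. The same results hold for surfaces with one boundary component, and for the projective primitive symplectic quandle of $\Z^{2g}$.
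\end{abstract}

\maketitle

\section{Definitions and basic facts}

\begin{definition}[\cite{Joy,Mat}]
A {\it quandle} is a set $X$ with an operation $*$ such that, for every $y\in X$, the map $*y\colon x\mapsto x*y$ is an automorphism of $(X,*)$ fixing $y$. It is {\it connected} if these maps generate a transitive group.
\end{definition}

In a group we write $x^y=y^{-1}xy$, and all actions are on the right. We need three examples.
\begin{itemize}
\item[-] A conjugacy class in a group is a quandle, with $x*y=x^y$.
\item[-] If $P$ is a subgroup of $G$ and $m$ is central in $P$, then the cosets of $P$ form a quandle $(P\backslash G,m)$, with $Px*Py=Pxm^y$.
\item[-] A smooth closed oriented submanifold $M^d\subset S^{d+2}$ has a {\it fundamental quandle} $Q(M)$, whose orbits correspond to the components of $M$.
\end{itemize}
Suppose that $M$ is connected. Let $G=\pi_1(S^{d+2}\setminus M)$, and let $m$ be a positive meridian. Let $P\ni m$ be the {\it peripheral subgroup}, that is, the image of $\pi_1(M\times S^1)$, where $M\times S^1$ bounds a tubular neighborhood of $M$. Then
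\begin{equation}\label{coset}
Q(M)\cong (P\backslash G,m);
\end{equation}
see \cite{Joy} for classical knots and \cite[Theorem 1]{Wi} for arbitrary dimension. When $d=2$ we call $M$ a {\it surface-knot}.

We say that two elements of a group {\it braid} if $xyx=yxy$, or equivalently $x^{yx}=y$. The next lemma will let us recover several relations from one.

\begin{lemma}\label{split}
Let $x$ and $y$ braid, and let $z$ and $e$ commute with $x$.
\begin{enumerate}
\item[(i)] A subgroup containing $x$ and $zy$ contains $y$ and $z$.
\item[(ii)] If $z=y^{ezy}$, then $y$ braids with $z$ and commutes with $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $y=x^{zyx}$. In (ii), the element $z^{y^{-1}}=y^{ez}$ braids with $x$, so $z$ braids with $x^y=y^{x^{-1}}$. Conjugating by $x$, we see that $z$ braids with $y$. Therefore $y^{zy}=z=y^{ezy}$, and $y^e=y$.
\end{proof}

Our surfaces are built from the products of a circle with the trefoil and with the Hopf link.

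\begin{lemma}\label{surface}
Let $v_1,v_2,r$ be words in $x_1,x_2,x_3,y,w$, where the exponent sum of $w$ in $r$ is $1$. Let $G$ be the group with these five generators and the relations:
\begin{enumerate}
\item[(R1)] $x_1$ and $x_2$ braid, and both commute with $w$;
\item[(R2)] $x_1,x_3,y$ commute pairwise;
\item[(R3)] $x_3=x_1^{v_1}$;
\item[(R4)] $y=x_1^{v_2}$;
\item[(R5)] $r=1$.
\end{enumerate}
There is a surface-knot of genus three with group $G$, meridian $x_1$, and peripheral subgroup generated by
$$x_1,\quad x_2x_1^2x_2,\quad w,\quad x_1^{v_1^{-1}},\quad y^{v_1^{-1}},\quad x_1^{v_2^{-1}},\quad x_3^{v_2^{-1}}.$$
If the generator $y$, the relation (R4), and the last three elements of this list are omitted, the same holds with genus two.
\end{lemma}

\begin{proof}
In the free group, $r^{-1}w=m_1^{\epsilon_1}\cdots m_k^{\epsilon_k}$, where $\epsilon_j=\pm1$ and each $m_j$ is a conjugate of one of $x_1,x_2,x_3,y$. Put $m_0=x_1$. Take a trivial link of $k+1$ spheres in $S^4$; its group is free on meridians $z_0,\ldots,z_k$. In its complement choose disjoint embedded loops representing $w:=z_1^{\epsilon_1}\cdots z_k^{\epsilon_k}$ and $z_0$. Each loop has a neighborhood $S^1\times B^3$, whose removal does not change the fundamental group. Place $S^1\times(\text{trefoil})$ in the first neighborhood and $S^1\times(\text{Hopf link})$ in the second.

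By van Kampen's theorem, the first torus adds meridians $x_1,x_2$ subject to (R1). Its peripheral subgroup is $\langle x_1,x_2x_1^2x_2,w\rangle$. The other two tori add meridians $x_3,y$, subject to the commutativity of $\langle z_0,x_3,y\rangle$, and this is the peripheral subgroup of each of them. Orient all components so that the named meridians are positive.

Consider two different components, with meridians $m,m'$ and peripheral subgroups $P,P'$. For any element $h$ of the link group, they can be joined by a $1$-handle that respects orientations and adds exactly the relation $m'=m^h$ (compare \cite{Bo}). The new component is their connected sum, and its peripheral subgroup at $m$ is generated by $P$ and $hP'h^{-1}$.

Attach such handles for (R3), (R4), and the relations $z_j=m_j$, $0\leq j\leq k$. They join the components along a tree, so we get a connected surface of genus three. If we keep $w$ as a generator and eliminate the $z_j$, the definition of $w$ becomes (R5). This gives the stated group and peripheral subgroup. For the last assertion, replace the Hopf link by the unknot.
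\end{proof}

\section{Dehn quandles and Artin groups}

Let $F_g$ be the closed oriented surface of genus $g$, and let $F_{g,1}$ be $F_g$ minus an open disk. We denote by $t_\alpha$ the positive Dehn twist about a curve $\alpha$. The following quandle is due to J.~Zablow \cite{Za}; see also D.~Yetter \cite{Ye}.

\begin{definition}
The {\it Dehn quandle} $D(F)$ consists of the isotopy classes of unoriented nonseparating simple closed curves in $F$, with $\alpha*\beta$ the image of $\alpha$ under $t_\beta$.
\end{definition}

Separating curves have to be left out, because they form additional orbits and the quandle of a knot is connected. The map $\alpha\mapsto t_\alpha$ identifies $D(F)$ with a conjugacy class in the mapping class group $\Mod(F)$, and the centralizer of $t_\alpha$ is the stabilizer of $\alpha$ \cite[Chapter 3]{F-M}.

M.~Niebrzydowski and J.~H.~Przytycki \cite{N-P} proved that $D(F_1)$ is the quandle of the trefoil. N.~Dhanwani, H.~Raundal and M.~Singh gave another proof \cite{DRS1}, and showed how to obtain finite presentations of Dehn quandles in higher genus \cite{DRS2}. The associated group of $D(F_g)$ is studied in \cite{No}.

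A connected quandle with $p$ generators and $q$ relations is realized by a surface-knot of genus $q-p+1$, made of $p$ spheres and $q$ handles; see \cite{Ka,Ya} for general realization theorems. Thus the results of \cite{DRS2} already imply that $D(F_g)$ is the quandle of some surface-knot. The genus obtained in this way from the standard presentations of $\Mod(F_g)$ grows with $g$, and we know of no earlier bound independent of $g$.

From now on $g\geq 2$. Let $\alpha_1,\ldots,\alpha_{2g}$ be a chain of curves in $F_{g,1}$, and let $\beta,\beta'$ be the boundary curves of a neighborhood of $\alpha_1\cup\alpha_2\cup\alpha_3$. Let $A$ be the Artin group with generators $a_1,\ldots,a_{2g},b$, in which the {\it adjacent} pairs $\{a_i,a_{i+1}\}$ and $\{a_4,b\}$ braid and all other pairs commute. It maps to the mapping class group by $a_i\mapsto t_{\alpha_i}$, $b\mapsto t_\beta$.

We write $\Delta(X)$ for the fundamental element of a set $X$ of generators of finite type. It is a positive word, and $\Delta^2(X)$ commutes with every member of $X$ in the Artin monoid. In type $E_7$ this is true of $\Delta(X)$ itself \cite{B-S}. Consider the following elements.
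$$
\begin{array}{l|c|c}
\text{element}&\text{genus}&\text{exceptions}\\ \hline
\kappa=\Delta^2(a_1,\ldots,a_4,b)\,\Delta^{-4}(a_2,a_3,a_4,b)&g=2&a_1\\
\kappa=\Delta^2(a_1,\ldots,a_4,b)\,\Delta^{-4}(a_1,a_2,a_3,a_4)&g\geq3&a_5,\ b\\
\lambda=\Delta(a_1,\ldots,a_6,b)\,\Delta^{-2}(a_2,\ldots,a_6,b)&g\geq3&a_1,\ a_7\\
\mu=a_1^{2-2g}\,\Delta^2(a_3,\ldots,a_{2g},b)&g\geq2&a_2
\end{array}
$$
Each of them commutes with every generator of $A$ that is not listed as one of its exceptions. For $g=2$ we put $\lambda=1$.

\begin{theorem}[M.~Matsumoto \cite{Ma}; see {\cite[Theorem 2.13]{L-P}}]\label{matsumoto}
The group $\Mod(F_{g,1})$ is the quotient of $A$ by the relations $\kappa=\lambda=1$, and $\Mod(F_g)$ is its quotient by $\kappa=\lambda=\mu=1$.
\end{theorem}

The references use the first formula for $\kappa$ in every genus. The two formulas are conjugate by $\Delta(a_1,\ldots,a_4,b)$.

Put $n=2g$ if $g\geq 3$. If $g=2$, put $n=5$ and $a_5=b$. In both cases $a_1,\ldots,a_n$ satisfy the relations of the braid group $B_{n+1}$. For $0\leq k<n$ let
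$$\gamma_k=(a_2a_1)(a_3a_2)\cdots(a_{k+1}a_k).$$
This braid moves the first two strands past the next $k$, so that
\begin{equation}\label{gamma}
a_1^{\gamma_k}=a_{k+1},\qquad a_i^{\gamma_k}=a_{i-2}\quad(3\leq i\leq k+1).
\end{equation}
Define
$$Z=\langle a_1,\ a_2a_1^2a_2,\ a_3,\ldots,a_n,\ b,\ c\rangle\subset A,\qquad c=b^{\gamma_4^{-1}},$$
where the last two generators are omitted if $g=2$. Every element of $Z$ commutes with $a_1$.

The next lemma is an instance of the decomposition of positive elements into elementary ribbons; compare \cite{FRZ,Pa}.

\begin{lemma}\label{ribbon}
A positive word that commutes with $a_j$ in the Artin monoid represents an element of $Z^{\gamma_{j-1}}$.
\end{lemma}

\begin{proof}
Consider the cosets $[a_i]=Z\gamma_{i-1}$ and $[b]=[a_4]ba_4$. We claim that, for generators $s$ and $t$,
\begin{equation}\label{moves}
[s]ts=[t]\ \text{ if $s,t$ are adjacent},\qquad [s]t=[s]\ \text{ otherwise}.
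\end{equation}
The centralizer of $a_1$ in $B_{n+1}$ is generated by $a_1$, $a_2a_1^2a_2$, $a_3,\ldots,a_n$ \cite{FRZ}. This proves (\ref{moves}) when $s,t\in\{a_1,\ldots,a_n\}$, which covers $g=2$.

Let $g\geq3$. The element $\gamma_{i-1}b\gamma_{i-1}^{-1}$ equals $b$ for $i\leq3$ and $c$ for $i\geq5$, so $[a_i]b=[a_i]$ for $i\neq4$. If $i\notin\{3,4,5\}$, then $a_i$ fixes $[a_4]$ and commutes with $ba_4$, so it fixes $[b]$. If $i\in\{3,5\}$, let $\delta=\Delta(a_i,a_4,b)=b\,a_4a_i\,ba_4b$. Then
$$[a_i]\delta=[a_4]ba_4b=[a_4]a_4ba_4=[b].$$
The elements $a_i$, $b$, $a_4a_i^2a_4$ fix $[a_i]$. Hence their conjugates by $\delta$, which are $b$, $a_i$, $a_4b^2a_4$, fix $[b]$. The last of these gives $[b]a_4b=[b](ba_4)^{-1}=[a_4]$. This proves (\ref{moves}).

Now let $p$ be a positive word with $sp=ps'$ in the monoid, where $s,s'$ are generators. We show that $[s]p=[s']$ by induction on the length of $p$; the empty word is clear. The monoid is cancellative, and an element that is left divisible by adjacent generators $s$ and $t$ is left divisible by $sts$ \cite{B-S}. Let $t$ be the first letter of $p$. If $t$ is not adjacent to $s$, then $p=tp'$ with $sp'=p's'$. If it is adjacent, then $sts$ divides $sp$, so $p=tsp'$ with $tp'=p's'$. In both cases (\ref{moves}) completes the step. The lemma is the case $s=s'=a_j$.
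\end{proof}

\begin{lemma}\label{stab}
In both $\Mod(F_{g,1})$ and $\Mod(F_g)$, the image of $Z$ is the stabilizer of $\alpha_1$.
\end{lemma}

\begin{proof}
The first stabilizer maps onto the second, so consider the image $H$ of $Z$ in $\Mod(F_{g,1})$. It fixes $\alpha_1$, and $a_2a_1^2a_2$ reverses the orientation of $\alpha_1$. It remains to show that $H$ contains the mapping classes supported in the complement of $\alpha_1$. By the chain relation, $t_\beta t_{\beta'}$ is the image of $\Delta^2(a_1,a_2,a_3)$, which lies in $Z$ by Lemma \ref{ribbon}. Hence $t_{\beta'}\in H$.

Let $S_0\subset S_1\subset S_2$ be regular neighborhoods of $C=\alpha_3\cup\ldots\cup\alpha_{2g}$, of $C\cup\beta$, and of $C\cup\beta\cup\beta'$. The surface $S_i$ has genus $g-1$ and $i+1$ boundary components, and $S_2$ is isotopic to $F_{g,1}$ cut along $\alpha_1$.

For $g\geq3$, formula (\ref{gamma}) shows that $c$ is the twist about a boundary curve of a neighborhood of $\alpha_3\cup\alpha_4\cup\alpha_5$. So $a_3,\ldots,a_{2g},c$ are the Humphries generators of $\Mod(S_0)$. For $g=2$, this group is generated by $a_3$ and $a_4$.

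For $i=0,1$, the surface $S_{i+1}$ is $S_i$ with a pair of pants attached. One new boundary curve $\partial$ is parallel to $\alpha_1$, and cobounds a pair of pants with $\alpha_3$ and $\beta$ (respectively $\beta'$). By the Birman exact sequence \cite[Section 4.2]{F-M}, $\Mod(S_{i+1})$ is generated by $\Mod(S_i)$, $t_\partial$, and the maps pushing $\partial$ along loops. Since $S_i$ has positive genus, the loops meeting $S_i$ in a single nonseparating arc generate the fundamental group. Up to inversion, they form one $\Mod(S_i)$-orbit. The push along one of them is $t_\beta t_{\alpha_3}^{-1}$ (respectively $t_{\beta'}t_{\alpha_3}^{-1}$), up to a power of $t_\partial$. Thus $H$ contains the image of $\Mod(S_2)$.
\end{proof}

\section{The main theorem and its proof}

\begin{theorem}\label{main}
Let $g\geq2$.
\begin{enumerate}
\item The Dehn quandle $D(F_g)$ is isomorphic to the fundamental quandle of a surface-knot in $S^4$. This surface can be taken of genus two if $g=2$, and of genus three if $g\geq3$.
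\item If $Q(M)\cong D(F_g)$ for a closed oriented $M^d\subset S^{d+2}$, then $M$ is connected and $\pi_1(M)$ is not abelian. In particular, $M$ is not a classical link, a sphere, or a torus.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). The manifold $M$ is connected because $D(F_g)$ is. In the description (\ref{coset}) we may assume that $\alpha_1$ corresponds to the coset $P$. The operators $*\alpha_3$ and $*\alpha_4$ fix $\alpha_1$, so they are right multiplications by elements of $P$. They do not commute, since
\begin{equation}\label{noncomm}
(\alpha_3*\alpha_4)*\alpha_3=\alpha_4\neq\alpha_3*\alpha_4=(\alpha_3*\alpha_3)*\alpha_4.
\end{equation}
As $P$ is a quotient of $\pi_1(M)\times\Z$, the group $\pi_1(M)$ is not abelian.

For (1) we apply Theorem \ref{general} below to $\kappa,\lambda,\mu$. By Theorem \ref{matsumoto}, $\Gamma=\Mod(F_g)$. Condition (a) holds because, in each genus, the sets of exceptions in the table are disjoint and do not contain $a_n$. Put $j=4$ if $g=2$, and $j=3$ if $g\geq3$. Each element in the table is a product of powers of positive words commuting with $a_j$, so (b) follows from Lemma \ref{ribbon}. Condition (c) is Lemma \ref{stab}.
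\end{proof}

\begin{theorem}\label{general}
Let $\Gamma$ be the quotient of $A$ by relations $r_1=\ldots=r_l=1$. Suppose that:
\begin{enumerate}
\item[(a)] $a_n$ commutes with all the $r_i$, and every other generator of $A$ commutes with all but at most one of them;
\item[(b)] for some $j<n$, all the $r_i$ lie in $Z^{\gamma_{j-1}}$;
\item[(c)] the image of $Z$ in $\Gamma$ is the centralizer of $a_1$.
\end{enumerate}
Then the conjugacy class of $a_1$ in $\Gamma$ is the fundamental quandle of a surface-knot, of genus two if $g=2$ and of genus three if $g\geq3$.
\end{theorem}

\begin{proof}
We choose the words $v_1,v_2,r$ of Lemma \ref{surface}. If $g=2$, everything involving $y$ is to be omitted, including $e$, $v_2$ and Lemma \ref{branch}.

As in Artin's two-generator presentation of the braid group, and in \cite{Ko}, the chain will be the orbit of one twist under a shift. Define
$$u_3=wx_3,\qquad u_2=wx_3x_2,\qquad u=u_1=wx_3x_2x_1,$$
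and, for $k\geq3$,
\begin{equation}\label{rec}
x_{k+1}=x_k^{u_k},\qquad u_{k+1}=u_kx_k^{-1}.
\end{equation}
Put $\rho=u_{n+1}$, so that $w=u_4=\rho\,x_n\cdots x_4$.

By (b), we can write $(r_1\cdots r_l)^{\gamma_{j-1}^{-1}}$ as a word in the listed generators of $Z$. Let $\theta$ be obtained from this word by the substitution
\begin{equation}\label{subst}
a_i\mapsto x_i,\qquad b\mapsto y^{u_3^2},\qquad c\mapsto y^{v_1^{-1}u_3^2},\qquad\text{where } v_1=x_2x_1x_3x_2.
\end{equation}
Finally, set
\begin{gather*}
e=(u_6x_3x_4)^{u_3^{-2}y^{-1}},\qquad v_2=e^{-1}x_2x_1\,e\,y\,x_2,\\
\omega=(x_{n-2}\cdots x_3x_2)^{u^2},\qquad r=\theta\,w\,\omega^{-1}.
\end{gather*}
The exponent sum of $w$ is zero in every $x_k$, hence in $\theta$ and $\omega$, and so it is $1$ in $r$. Let $K$ be the surface-knot given by Lemma \ref{surface}, with group $G$ and peripheral subgroup $P$. We first show that the single relation (R5) forces all the missing relations of the braid group.

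\begin{lemma}\label{chain}
In $G$, the elements $x_1,\ldots,x_n$ satisfy the relations of $B_{n+1}$. For $1\leq i<n$ we have $x_i^u=x_{i+1}$, and $x_i$ commutes with $u_{i+2},\ldots,u_{n+1}$.
\end{lemma}

\begin{proof}
By (R1), relation (R3) reads $x_3=x_2^{x_3x_2}$, so $x_2$ and $x_3$ braid. Together with (R1) and (R2), this shows that (\ref{rec}) also holds for $k=1,2$. Since $u=u_ix_{i-1}\cdots x_1$, we get
\begin{equation}\label{shift}
x_i^u=x_{i+1}^{x_{i-1}\cdots x_1}\qquad(i\geq1).
\end{equation}
For $i\in\Z$ let $X_i=x_1^{u^{i-1}}$. Consecutive $X_i$ braid, because $X_1=x_1$ and $X_2=x_2$ do. Let $E_k=\langle x_k,u_k\rangle$. By (\ref{rec}), $E_k\supset E_{k+1}$.

The element $x_1$ commutes with $E_3$, with $x_2x_1^2x_2$, and with $y$. It also commutes with $y^{v_1^{-1}}$, since $x_1^{v_1}=x_3$ commutes with $y$. Therefore it commutes with $\theta w$, which equals $\omega$ by (R5). In other words, $X_{-1}$ commutes with $x_{n-2}\cdots x_2$.

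We prove the following statements for $1\leq k\leq n-2$.
\begin{enumerate}
\item[$(A_k)$] $x_i$ commutes with $E_{i+2}$ for $1\leq i\leq k$.
\item[$(B_k)$] $X_{-1}$ commutes with $x_1,\ldots,x_k$ and with $x_{n-2}\cdots x_{k+1}$.
\end{enumerate}
Note first two consequences of $(A_k)$. By (\ref{shift}),
\begin{equation}\label{agree}
X_i=x_i\quad(1\leq i\leq k+2),\qquad X_{k+3}=x_{k+3}^{x_{k+1}\cdots x_1}.
\end{equation}
In particular $x_{k+1}$ and $x_{k+2}$ braid, so (\ref{rec}) gives
$$x_{k+1}^{u_{k+3}x_{k+2}x_{k+1}}=x_{k+2}=x_{k+1}^{x_{k+2}x_{k+1}},$$
that is,
\begin{equation}\label{bonus}
x_{k+1}\text{ commutes with }u_{k+3}.
\end{equation}

We have already seen $(A_1)$. Since $X_1$ commutes with $X_3=x_3$, the element $X_{-1}$ commutes with $X_1$, and $(B_1)$ follows.

Assume $(A_k)$ and $(B_k)$, with $k<n-2$. The product $x_{n-2}\cdots x_{k+2}$, which may be empty, lies in $E_{k+2}$ and so commutes with $x_k$. Lemma \ref{split}(i), applied to the centralizer of $X_{-1}$ and the braiding pair $x_k,x_{k+1}$, gives $(B_{k+1})$. Conjugating by powers of $u$, we find that $X_p$ and $X_q$ commute whenever $2\leq q-p\leq k+2$. Thus $X_{k+3}$ commutes with $x_1,\ldots,x_{k+1}$, and by (\ref{agree}) it equals $x_{k+3}$. With (\ref{bonus}), this proves $(A_{k+1})$.

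The lemma follows from $(A_{n-2})$ and from (\ref{agree}) and (\ref{bonus}) for $k=n-2$.
\end{proof}

We now regard $\gamma_k$ as a word in the $x_i$. From $u=u_3x_2x_1$ and $x_2x_1\gamma_k^u=\gamma_{k+1}$, induction gives
\begin{equation}\label{power}
u^k=u_3^k\gamma_k\qquad(0\leq k<n).
\end{equation}

\begin{lemma}\label{branch}
The element $e$ commutes with $x_1$ and $x_2$, and $y$ braids with $x_2$. The element $\hat b=y^{u^2}$ braids with $x_4$, and it commutes with $\rho$ and with every $x_i$ such that $i\leq n$, $i\neq4$.
\end{lemma}

\begin{proof}
As $e\in\langle E_3,y\rangle$, it commutes with $x_1$. So (R4) reads $y=x_2^{eyx_2}$, and Lemma \ref{split}(ii) gives the first sentence. Conjugating by $u^2$, we see that $\hat b$ braids with $x_4$ and commutes with $x_3$ and $x_5$. Put $h=yx_2x_1u^2$. By (\ref{power}), (\ref{gamma}) and Lemma \ref{chain},
\begin{equation}\label{transport}
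x_2^h=\hat b,\qquad e^h=(u_6x_3x_4)^{u_3^{-3}u^3}=(u_6x_3x_4)^{\gamma_3}=u_6x_1x_2.
\end{equation}
Hence the centralizer of $\hat b$ contains $x_3$, $x_5$ and $u_6x_1x_2$.

Apply Lemma \ref{split}(i) to this centralizer repeatedly. The pair $x_3,x_2$ shows that it contains $x_2$ and $u_6x_1$. The pair $x_2,x_1$ then gives $x_1$ and $u_6$. Finally, for $k=5,\ldots,n-1$ in turn, the pair $x_k,x_{k+1}$ and the product $u_{k+1}=u_{k+2}x_{k+1}$ give $x_{k+1}$ and $u_{k+2}$. The last element obtained is $u_{n+1}=\rho$.
\end{proof}

By these two lemmas, $a_i\mapsto x_i$ and $b\mapsto\hat b$ define a homomorphism $f\colon A\to G$. We have $v_1=\gamma_2$, and this element commutes with $\hat b$. Hence (\ref{power}) gives
\begin{equation}\label{bc}
f(b)=\hat b^{\gamma_2^{-1}}=y^{u_3^2},\qquad f(c)=y^{u^{-2}u_3^4}=y^{v_1^{-1}u_3^2}.
\end{equation}
So $f$ agrees with the substitution (\ref{subst}).

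\begin{lemma}\label{central}
The map $f$ is onto, and the elements $f(r_i)$ are central in $G$. They generate the kernel of a homomorphism $\psi\colon G\to\Gamma$ for which $\psi f$ is the quotient map.
\end{lemma}

\begin{proof}
By Lemma \ref{chain}, $\omega=x_n\cdots x_4$, so (R5) says that $\theta\rho=1$. Since $j<n$, the element $\rho$ commutes with $\gamma_{j-1}$, and therefore
$$\rho^{-1}=f(r_1)\cdots f(r_l).$$
The image of $f$ thus contains $\rho$, hence $w$ and $y$, and $f$ is onto. By (a), $\rho$ commutes with $x_n$. By Lemmas \ref{chain} and \ref{branch}, it commutes with the images of the other generators of $A$. So the image of each generator commutes with the displayed product and, by (a), with all its factors except possibly one. It then commutes with that factor too. Hence every $f(r_i)$ is central.

Define $\psi$ on generators by
$$x_i\mapsto a_i\quad(i\leq3),\qquad w\mapsto a_n\cdots a_4,\qquad y\mapsto b^{(a_n\cdots a_1)^{-2}}.$$
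To check the relations, denote words and their images in $\Gamma$ by the same letters. Then $x_k=a_k$ and $u_k=a_n\cdots a_k$ for $k\leq n$, while $\rho=1$ and $y^{u^2}=b$. The conclusions of Lemma \ref{chain} hold, and hence so does (\ref{power}). Also, $y$ commutes with $x_1,x_3$ and braids with $x_2$. This gives (R1)--(R3), and the computations (\ref{transport}) and (\ref{bc}) remain valid.

Since $b$ commutes with $u_6x_1x_2=a_n\cdots a_6a_1a_2$, formula (\ref{transport}) shows that $e$ commutes with $x_2$. It commutes with $x_1$ as well, so $v_2=x_2x_1yx_2$ and (R4) holds. By (\ref{bc}), $\theta$ is conjugate to $r_1\cdots r_l=1$. As $\omega=w$, relation (R5) holds.

Thus $\psi$ is well defined and $\psi f$ is the quotient map. Because $f$ is onto, $\ker\psi$ is the normal closure of the central elements $f(r_i)$.
\end{proof}

It remains to identify $P$. In $G$ we have $v_1=x_2x_1x_3x_2$ and, by Lemma \ref{branch}, $v_2=x_2x_1yx_2$. It follows that $x_3^{v_1}=x_1$ and $y^{v_2}=x_1$. By Lemma \ref{surface}, $P$ contains
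$$x_1,\quad x_2x_1^2x_2,\quad w,\quad x_3,\quad y,\quad y^{v_1^{-1}}.$$
So it contains $E_3$ and, by (\ref{bc}), all of $f(Z)$.

By (b), each $f(r_i)$ is conjugate to an element of $f(Z)$. Being central, it lies in $f(Z)$, so $\ker\psi\subset f(Z)$. Condition (c) now shows that $f(Z)$ is the full preimage under $\psi$ of the centralizer of $a_1$. This preimage contains $P$, because $P$ centralizes $x_1$. Therefore $P$ equals it, and
$$Px\longmapsto a_1^{\psi(x)}$$
is a quandle isomorphism from $(P\backslash G,x_1)\cong Q(K)$ onto the conjugacy class of $a_1$ in $\Gamma$.
\end{proof}

\begin{remark}
Adding a trivial handle does not change the quandle, so every genus above that in Theorem \ref{main} also occurs. The theorem leaves one case open: we do not know whether genus two is possible for $g\geq3$.

The genus two form of Lemma \ref{surface} cannot settle this case. Let $V=[\alpha_1]^\perp\subset H_1(F_g;\Z_2)$. The stabilizer of $\alpha_1$ is transitive on $V\setminus\{0,[\alpha_1]\}$. For $g\geq 3$ it therefore preserves no nonzero linear functional on $V$ and no quadratic refinement of the intersection form on $V$. If that construction gave $D(F_g)$, this action would be generated by $w$ and one transvection $T_z$ with $z\in V$, since $x_1$ and $x_2x_1^2x_2$ act trivially on $V$. Now $w$ preserves a quadratic refinement $q$, as every mapping class does \cite{At}. It also preserves a functional $\ell\neq0$ on $V$, because it has a nonzero fixed vector there. If $\ell(z)=0$, then $T_z$ preserves $\ell$. Otherwise $T_z$ preserves whichever of $q$, $q+\ell$ takes the value $1$ at $z$. Both cases are impossible.
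\end{remark}

\section{Symplectic quandles and surfaces with boundary}

Let $PS_g$ be the set of primitive vectors of the symplectic lattice $\Z^{2g}$, taken up to sign, with the operation $x*y=x-\langle x,y\rangle y$. In \cite{N-P} the quandle of the trefoil is identified with $PS_1$ as well as with $D(F_1)$. For $g\geq2$ the natural surjections $D(F_{g,1})\to D(F_g)\to PS_g$ are no longer injective, but our construction applies to all three quandles.

\begin{theorem}
Both parts of Theorem \ref{main} remain true with $D(F_{g,1})$ or $PS_g$ in place of $D(F_g)$.
\end{theorem}

\begin{proof}
Both quandles are connected, and (\ref{noncomm}) already holds for homology classes up to sign. So the proof of part (2) is unchanged. For $D(F_{g,1})$, part (1) follows from Theorem \ref{general} applied to $\kappa$ and $\lambda$, by Theorem \ref{matsumoto} and Lemmas \ref{ribbon} and \ref{stab}.

Identify $\Z^{2g}$ with $H_1(F_g)$ so that $t_\alpha$ acts as $*[\alpha]$. Then $PS_g$ is the conjugacy class of the image of $a_1$ in $\Sp(2g,\Z)$. The kernel of the surjection $\Mod(F_g)\to\Sp(2g,\Z)$ is normally generated by $t_\beta t_{\beta'}^{-1}$ if $g\geq3$ \cite{Joh}, and by the twist about a nontrivial separating curve if $g=2$ \cite{Po}. By the chain relations, these mapping classes are the images of
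$$\tau=b^2\Delta^{-2}(a_1,a_2,a_3)\quad(g\geq3),\qquad \tau=\Delta^4(a_1,a_2)\quad(g=2).$$

We apply Theorem \ref{general} to $\kappa,\lambda,\mu,\tau$. The element $\tau$ commutes with all generators except $a_4$ if $g\geq3$, and with all except $a_3$ if $g=2$. In each case this generator is not an exception for $\kappa$, $\lambda$ or $\mu$, so (a) holds. The factors of $\tau$ commute with $a_3$ if $g\geq3$ and with $a_4$ if $g=2$, so (b) holds with the same $j$ as before.

Finally, the centralizer of the transvection $*[\alpha_1]$ is the stabilizer of $\pm[\alpha_1]$. Every symplectic basis beginning with $\pm[\alpha_1]$ is represented by a geometric symplectic basis beginning with $\alpha_1$ \cite[Section 6.3]{F-M}. Hence the stabilizer of the curve $\alpha_1$ maps onto the stabilizer of $\pm[\alpha_1]$, and (c) follows from Lemma \ref{stab}.
\end{proof}

\end{document}
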